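# Nonzero Games and Controller Synthesis for Qualitative PCTL\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define *nonzero games*, stochastic two-player games in which one strategy must meet a sure condition, an almost-sure condition, and positive-probability obligations that may arise at every step. We solve these games by a reduction to parity games. As a consequence, controller synthesis for stochastic games with qualitative PCTL\* specifications is decidable, even when the path quantifiers of CTL\* are added. The problem is 3-EXPTIME-complete, and EXPTIME-complete for qualitative PCTL. Controllers may use unbounded memory and arbitrary randomization.

## 1 Introduction

Since the work of Büchi and Landweber [10], the synthesis of a controller for a temporal specification has been understood as the solution of a game between the controller and its environment. For branching-time specifications, the game comes from a tree automaton that reads the behaviour of the controlled system.

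For probabilistic branching-time specifications, this approach has succeeded when the environment is purely random [9], or when there is no game at all and one asks for satisfiability [17]. In this paper we treat systems that face both chance and an adversarial environment.

**Games.** A nonzero game is played on a finite arena by Eve, Adam and chance. A finite-state mechanism attaches *obligations* to the histories of the game, and each obligation is a parity condition on the future of the play. A strategy of Eve wins if it meets three requirements.

**Sure:** all plays satisfy a first ω-regular condition.

**Almost-sure:** against each strategy of Adam, a second ω-regular condition has probability 1.

**Positive:** after each history, each obligation has positive probability against each strategy of Adam.

This three-part format comes from nonzero tree automata [7]. Fournier and Gimbert [17] showed how to check infinitely many positive obligations with such an automaton. They use inner regularity to shrink each obligation to a closed set of positive measure, a *thick subtree*, and they combine these subtrees into a single *positive witness*. Their Adam has *limited choice*: he makes boundedly many real decisions in a play. Some restriction is needed, because emptiness of general alternating automata with almost-sure acceptance is undecidable [3].

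We adapt thick witnesses to an Adam who makes infinitely many decisions, provided that Eve sees them. A witness must then be thick against all strategies of Adam at once. We combine witnesses by playing them one after another, and interrupt a witness only on events of small probability.

- Eve wins a nonzero game iff she wins a finite parity game whose moves summarize thick witnesses (Lemmas 6 and 7).
- The winner can be computed in time polynomial in the arena and exponential in the description of the conditions (Theorem 8).

Games with one sure and one almost-sure parity condition, without obligations, were solved in [14, 15], following [5] for Markov decision processes (MDPs). Optimal values under sure constraints are studied in [24]. Restarting a strategy after an unlikely failure is an idea of [5, 17]. Our parity game is modelled on Walukiewicz's summaries of pushdown plays [23].

**Logic.** Controller synthesis for PCTL was posed by Baier, Größer, Leucker, Bollig and Ciesinski [2]. Some nondeterministic states of a system are controllable and the others belong to the environment. Fixing a controller leaves an MDP, which must satisfy the formula in the usual sense of [6]: each probabilistic operator ranges over all behaviours of the environment. For example,
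$$\mathbb P_{=1}(GF\,\mathit{served})\ \wedge\ \forall G\,\mathbb P_{>0}(G\neg\mathit{reset})$$
asks for almost-sure recurrent service, and asks that the environment never be able to make a reset almost certain.

For history-dependent controllers and arbitrary thresholds, the problem is undecidable even without an environment [8]. For the qualitative thresholds $>0$ and $=1$, Brázdil, Forejt and Kučera [9] proved decidability when there is no environment. Their strategies use counters and vanishing probabilities, as ours do. Berthon, Guha and Raskin [4] added sure and existential requirements, again without an environment, and without nesting. With an environment, the qualitative fragment of stochastic game logic is known to be decidable for memoryless strategies [1].

To our knowledge, the qualitative problem with an environment and history-dependent controllers has remained open, even for PCTL. We settle it for the logic CTL\*$[\exists,\forall,\mathbb P_{>0},\mathbb P_{=1}]$ of [17], which contains CTL\* and qualitative PCTL\*.

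- Controller synthesis is decidable in 3-EXPTIME, and in EXPTIME for the CTL fragment (Theorem 9).
- It is 3-EXPTIME-hard already for qualitative PCTL\* (Lemma 11).

In another semantics, used in [8, 18], one strategy of the environment is fixed before the whole formula is evaluated. That is a different problem, and we do not address it.

**Organization of the paper.** Nonzero games are defined in Section 2 and illustrated in Section 3. Section 4 constructs thick witnesses for a single parity condition. Section 5 combines them to solve nonzero games. Section 6 gives the results on controller synthesis, whose proofs are completed in the appendix.

## 2 Nonzero games

Throughout, a sequence of priorities satisfies the parity condition if its limsup is even.

**Arenas.** An arena has a finite set of *positions*. Each position has a nonempty finite set of *moves*, each move has a nonempty finite set of *exits*, and each exit has a target position. Different moves have different exits.

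At each step Eve selects a move of the current position, and one of its exits is taken. There are three kinds of moves.

- In an *Adam move*, Adam selects the exit.
- In a *random move*, the exit is drawn from a fixed distribution with full support.
- In an *Eve move*, the exit is drawn from a distribution with full support, which Eve selects.

A *play* is the resulting sequence of exits.

**Strategies.** A strategy $\sigma$ of Eve assigns a move to each finite play, together with a distribution if this is an Eve move. The finite plays from the initial position that are consistent with $\sigma$ form a tree, whose elements we call *nodes*. A strategy $\tau$ of Adam selects an exit at each node where an Adam move is played. Given $\sigma$ and $\tau$, each node determines a probability measure on its continuations.

A randomized strategy of Adam is a mixture of pure ones. Hence allowing such strategies would not affect any statement that some, or every, strategy gives an event probability 1, or positive probability.

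**Obligations.** The game has a finite set $Q$ of *states*, each with a priority. Each position $v$ has a set $Q_v\subseteq Q$ of *live* states. For $q\in Q_v$ and an exit $e$ of a move at $v$, a state $q\cdot e$, live at the target of $e$, may or may not be defined. If it is defined, $q$ *survives* $e$. We assume:

- **(N)** A live state survives every exit of an Adam move, and at least one exit of any other move.

An *obligation* is a pair $(n,q)$, where $n$ is a node and $q$ is live at its last position. Along a continuation $e_1e_2\ldots$ of $n$, the obligation has the *trace* $q,\ q\cdot e_1,\ (q\cdot e_1)\cdot e_2,\ldots$. The trace is *accepting* if it is infinite and satisfies the parity condition.

**Winning strategies.** The game also has two prefix-independent sets of plays $S$ and $A$, given by deterministic parity automata. A strategy $\sigma$ is *winning* if the following hold.

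- **Sure winning.** All plays consistent with $\sigma$ belong to $S$.
- **Almost-sure winning.** For each $\tau$, the play belongs to $A$ with probability 1.
- **Positive winning.** For each obligation $(n,q)$ and each $\tau$, the trace is accepting with positive probability from $n$.

Each node has positive probability under some $\tau$. Thus a winning strategy ensures $A$ almost surely from every node.

**Lonely traces.** An infinite trace is *lonely* if, at each step that is not an Adam move, the exit taken is the only exit that the current state survives. Let $L$ be the set of plays along which every lonely trace, starting at any step, is accepting.

**Lemma 1.** *All plays consistent with a winning strategy belong to $L$.*

*Proof.* Consider a lonely trace along such a play $\pi$, starting at $(n,q)$. Let Adam follow $\pi$ from $n$. On any continuation that leaves $\pi$, the trace is finite. By positive winning, the trace along $\pi$ must therefore be accepting. ∎

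## 3 An example: two obligations on one loop

In each turn Eve writes $a$ or $b$, using one of two moves with a single exit. Adam then either skips or has a fair coin tossed. The sets $S$ and $A$ contain all plays. There are two obligations at every node: $\alpha$ requires finitely many $b$, and $\beta$ requires finitely many $a$. Their states survive all exits.

**Obligations cannot be checked separately.** From every position, Eve can satisfy either obligation with probability 1. Yet she loses. If Adam always skips, there is only one play, and it cannot satisfy both. Lemma 1 detects this, since both traces along that play are lonely.

**A variant that Eve wins.** Let $\alpha$ and $\beta$ also accept all plays with finitely many tosses. Eve plays in rounds, writing only $a$ in even rounds and only $b$ in odd rounds. A round ends when, for some $i\ge0$, its tosses numbered $i+1,\ldots,2i+3$ are all heads. Whatever Adam does, a round ends with probability at most $\sum_i2^{-i-3}=1/4$.

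Fix a node and a strategy of Adam, and consider the continuation in which every toss gives heads. If it has finitely many tosses, it has positive probability and satisfies both obligations. Otherwise it reaches the start of a round of each kind, and that round lasts forever with probability at least $3/4$. So Eve wins.

**Infinite memory is needed.** Suppose Eve has finite memory and Adam always tosses. In a bottom component of the resulting finite Markov chain, some letter occurs infinitely often almost surely. One obligation then has probability 0.

The winning strategy above is a small instance of the construction in Section 5.

## 4 Thick witnesses in stochastic parity games

We use the following facts about ordinary finite turn-based stochastic games with one parity condition.

**Theorem 2 ([12, 13]).** *Both players have pure positional optimal strategies. For a game of size $s$ with $d$ priorities, one can decide in time $s^{O(d)}$ whether the value of a vertex is positive.*

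A set of plays is *closed* if it contains every play all of whose prefixes extend to plays of the set. The next lemma is a game version of the thick subtree lemma of [17].

**Lemma 3 (Thick witnesses).** *Suppose Eve has a strategy, possibly randomized, that wins with positive probability against every strategy of Adam. Then there are a pure strategy $\theta$, a closed set $K$ of winning plays and $\eta>0$ such that, under $\theta$, the set $K$ has probability at least $\eta$ against every strategy of Adam.*

*Proof.* Since Adam has an optimal strategy, the value $\nu$ is positive. Fix an optimal positional strategy $\theta$ of Eve. This leaves a finite MDP for Adam. Let $D$ be the set of its vertices from which he can falsify the parity condition almost surely. No strategy of Adam reaches $D$ with probability greater than $1-\nu$.

Let $u\notin D$ have odd priority $p$. The maximal probability of returning to $u$ without seeing a priority above $p$ is less than 1. Indeed, this maximum is attained in a finite MDP, and if it were 1, Adam could repeat the return forever, so $u$ would be in $D$. Let $\lambda<1$ bound all these probabilities.

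For an integer $N$, let $K$ consist of the plays that avoid $D$ and satisfy the following for every odd $p$ and every $j\ge1$:

> The $j$-th maximal segment without priorities above $p$ visits each vertex of priority $p$ at most $N+j$ times.

Every violation shows in a finite prefix, so $K$ is closed. A play with odd limsup $p$ has an infinite last segment, which visits some vertex of priority $p$ infinitely often. So all plays of $K$ are winning.

For given $u\notin D$ and $j$, exceeding the bound requires $N+j$ returns to $u$, which has probability at most $\lambda^{N+j}$. For large $N$, the sum over $u$ and $j$ is at most $\nu/2$. We take $\eta=\nu/2$. ∎

## 5 Deciding nonzero games

We first define a finite parity game, the *witness game*. We then show that Eve wins it exactly when she wins the nonzero game, and finally we bound the cost of solving it.

### 5.1 The witness game

Let $s$ be the size of the arena. Let $m$ bound $|Q|$, all the priorities, and the logarithms of the numbers of states of the automata for $S$ and $A$.

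The complement of $L$ is recognized by a nondeterministic Büchi automaton with $O(m^2)$ states, which guesses a lonely trace and its odd limsup. By determinization [21] and latest appearance records [19], the set $S\cap L$ has a deterministic parity automaton $\mathcal B$ with $2^{\mathrm{poly}(m)}$ states and $\mathrm{poly}(m)$ priorities.

**Configurations and demands.** A *configuration* $z$ consists of a position and a state of $\mathcal B$, and it has the priority of that state. The *outcome* of a nonempty finite play from $z$ is the pair $(z',p)$, where $z'$ is the configuration reached and $p$ is the largest priority seen after $z$.

A *demand* at $z$ is a live state at its position, or the symbol $\top$. For a demand $q$, let $\mathrm{Good}(z,q)$ be the set of infinite plays from $z$ such that:

- $\mathcal B$ accepts the play from its state in $z$;
- the play belongs to $A$;
- if $q\ne\top$, the trace from $q$ is accepting.

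**Offers.** The *auxiliary game* is played on the same arena, except that in an Eve move, Eve names one *main* exit and this exit is taken.

Let $X$ be a set of outcomes. A strategy $\theta$ in the auxiliary game *respects* $X$ from $z$ if the following holds. For every finite play $\pi$ consistent with $\theta$, and every exit $e$ of a move that $\theta$ may select after $\pi$, the outcome of $\pi e$ belongs to $X$. This includes the exits that are not main.

The set $X$ is a *valid offer* at $(z,q)$ if some strategy, possibly randomized, respects $X$ and gives $\mathrm{Good}(z,q)$ positive probability against every strategy of Adam.

**Definition 4 (Witness game).** At $(z,q)$, Eve chooses a valid offer $X$, and she loses if there is none. Adam chooses $(z',p)\in X$ and a demand $q'$ at $z'$. The game emits $p$ and continues from $(z',q')$. Eve wins if the emitted priorities satisfy the parity condition. The game starts at $(z_0,\top)$, where $z_0$ is the initial configuration.

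**Lemma 5.** *Validity of an offer is decidable in time $(2s)^{\mathrm{poly}(m)}$. If $X$ is valid at $(z,q)$, there are a pure strategy $\theta$ respecting $X$, a closed set $K\subseteq\mathrm{Good}(z,q)$ and $\eta>0$ such that, under $\theta$, the set $K$ has probability at least $\eta$ against every strategy of Adam.*

*Proof.* Extend the auxiliary game with a deterministic memory. It stores the state of $\mathcal B$, the largest priority seen, the state of the automaton for $A$, and the current state of the trace, with a rejecting sink for finite traces.

Delete every move that has an exit with outcome outside $X$. Then repeatedly delete the vertices where Eve has no choice left, and the choices that may lead to them. The remaining strategies are exactly those that respect $X$.

The set $\mathrm{Good}(z,q)$ is a conjunction of three parity conditions, which a latest appearance record turns into one. The resulting game has size $s\cdot2^{\mathrm{poly}(m)}$ and $\mathrm{poly}(m)$ priorities. Apply Theorem 2 and Lemma 3. ∎

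### 5.2 From winning strategies to offers

**Lemma 6.** *If Eve wins the nonzero game, she wins the witness game.*

*Proof.* Let $\sigma$ be winning. By Lemma 1, $\mathcal B$ accepts all plays consistent with $\sigma$.

In the witness game, Eve maintains a node $n$ of $\sigma$ whose configuration is the current one, starting with the root. At $(z,q)$ she offers the set $X$ of outcomes of all nonempty finite continuations of $n$.

This offer is valid. In the auxiliary game, Eve follows $\sigma$ from $n$ and draws each main exit from the distribution prescribed by $\sigma$. This strategy respects $X$. It makes $\mathcal B$ accept surely and ensures $A$ almost surely. If $q\neq\top$, it makes the trace from $q$ accepting with positive probability.

When Adam chooses an outcome, Eve replaces $n$ by a continuation with that outcome. The successive nodes lie on one play consistent with $\sigma$. The limsup of the emitted priorities is the limsup of $\mathcal B$ on that play, so it is even. ∎

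### 5.3 From offers to winning strategies

**Lemma 7.** *If Eve wins the witness game, she wins the nonzero game.*

*Proof.* Fix a positional strategy in the witness game that wins from all winning vertices [16]. At each such vertex $(z,q)$, apply Lemma 5 to the offer it makes, obtaining $\theta_{z,q}$ and $K_{z,q}$. There are finitely many vertices, so one constant $\eta\in(0,1]$ works for all.

Choose $\lambda\in[1/2,1)$ that bounds the probabilities of the exits of all random moves with at least two exits. Choose $N\ge1$ and numbers $\varepsilon_i$ such that
$$\frac{|Q|\,\lambda^N}{1-\lambda}\le\frac\eta4,\qquad\varepsilon_i=\eta\,2^{-i-3}\quad(i\ge0).$$
We define a strategy $\sigma$ by induction on the depth of nodes.

**Rounds.** The strategy plays in rounds. Each round starts at a winning vertex $(z,q)$, the first one at $(z_0,\top)$. During the round, Eve selects moves according to $\theta_{z,q}$. In an Eve move at depth $i$ with at least two exits, she gives probability $1-\varepsilon_i$ to the main exit and shares $\varepsilon_i$ equally among the others.

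**Routes.** Each obligation has a *route*, along which its trace never stops. The route exists by (N) and is defined as follows, ties being broken by a fixed order on exits.

- In an Adam move, the route takes whichever exit Adam selects.
- In a random move, it takes an exit that the current state survives.
- In an Eve move, it takes a non-main exit that the state survives, if there is one. Otherwise it takes the main exit.

A step of the route is *light* if it takes a non-main exit of an Eve move, or an exit of a random move with at least two exits. A light step has probability at most $\lambda$.

An obligation $(n,q)$ is *pending* from $n$ onwards, as long as the play follows its route and it has not been *served* in the sense below. Obligations are ordered by the depth of their node, and then by a fixed order on $Q$. Along a play, each obligation has finitely many predecessors.

**The end of a round.** The round that started at $(z,q)$ ends as soon as one of the following happens.

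1. A non-main exit of an Eve move is taken.
2. The play of the round is no longer a prefix of a play in $K_{z,q}$.
3. Some pending obligation, whose node has depth $i$, has made $N+i$ light steps during this round.

The first pending obligation is then served, which means that the next round has its current state as demand. If nothing is pending, the demand is $\top$.

Every round has at least one step. Since $\theta_{z,q}$ respects the offer made at $(z,q)$, a finite round has its outcome in that offer. The next round therefore starts at a winning vertex, and the sequence of rounds is a play of the witness game consistent with Eve's winning strategy.

**Rounds often last forever.** We claim:

- **(†)** From the start of any round, against any $\tau$, the round is infinite with probability at least $\eta/2$. The play of an infinite round belongs to $\mathrm{Good}(z,q)$.

Suppose first that only rule 1 is applied. Until a non-main exit is taken, the round is a play of the auxiliary game under $\theta_{z,q}$. We have $\sum_i\varepsilon_i=\eta/4$. So with probability at least $3\eta/4$, rule 1 is never triggered and the play belongs to $K_{z,q}$. On this event, rule 2 is never triggered either.

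Now fix a depth $i$ and a state. A play has at most one obligation with that depth and that state. Whenever its route prescribes a light step, it remains pending with conditional probability at most $\lambda$. It therefore triggers rule 3 with probability at most $\lambda^{N+i}$. The sum over all depths and states is at most $\eta/4$, which gives the bound $\eta/2$.

The second part of (†) holds because $K_{z,q}$ is closed.

**Sure winning.** If a play has finitely many rounds, $\mathcal B$ accepts it by (†). If it has infinitely many, $\mathcal B$ accepts it because the rounds form a winning play of the witness game. So all plays belong to $S\cap L$.

**Almost-sure winning.** By (†), almost every play has finitely many rounds. Its last round belongs to $A$, and $A$ is prefix-independent.

**Positive winning.** Fix an obligation $(n,q)$ and a strategy $\tau$. Together, $\tau$ and the route determine one infinite continuation $\rho$ of $n$. Every finite prefix of $\rho$ has positive probability.

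*Case 1: $\rho$ has infinitely many light steps.* Suppose the obligation is never served along $\rho$. Then each round that ends after $n$ serves one of its predecessors, and each predecessor is served at most once. So some round is infinite. This contradicts rule 3.

Hence the obligation is served at some node $n'$ of $\rho$, and a round starts there whose demand is the current state of its trace. The node $n'$ has positive probability. By (†), the trace is accepting with probability at least $\eta/2$ from $n'$.

*Case 2: $\rho$ has finitely many light steps.* After the last one, every step is an Adam move, a random move with one exit, or the main exit of an Eve move. Since $\prod_i(1-\varepsilon_i)>0$, the play $\rho$ itself has positive probability.

The route takes a main exit only when the state survives no other exit. The trace along $\rho$ therefore has a lonely suffix. All plays consistent with $\sigma$ belong to $L$, so the trace is accepting. ∎

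### 5.4 Deciding the winner

**Theorem 8.** *Whether Eve wins a nonzero game is decidable in time $(2s)^{\mathrm{poly}(m)}$.*

*Proof.* By Lemmas 6 and 7, it suffices to solve the witness game. It has $s\cdot2^{\mathrm{poly}(m)}$ vertices $(z,q)$ and $d=\mathrm{poly}(m)$ priorities, which we number from 1 to $d$.

For sets of vertices $Y_1,\ldots,Y_d$, let $\Phi(Y_1,\ldots,Y_d)$ be the set of vertices at which
$$\{(z',p)\mid (z',q')\in Y_p\text{ for every demand }q'\text{ at }z'\}$$
is a valid offer. A superset of a valid offer is valid. Hence $\Phi$ is the one-step predecessor operator of the witness game, and Eve's winning region is its usual nested fixpoint [16], with greatest fixpoints for even priorities and least fixpoints for odd ones.

Direct iteration evaluates $\Phi$ at most $(2s)^{\mathrm{poly}(m)}$ times. Each evaluation takes time $(2s)^{\mathrm{poly}(m)}$ by Lemma 5. ∎

## 6 Controller synthesis for CTL\*$[\exists,\forall,\mathbb P_{>0},\mathbb P_{=1}]$

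**Stochastic games.** A stochastic game $\mathcal G$ is a finite graph without dead ends, with an initial vertex and with atomic propositions on its vertices. Each vertex belongs to Eve (the controller), to Adam (the environment), or to chance. A chance vertex carries a distribution with full support on its successors.

A *controller* $\sigma$ maps each history ending at a vertex of Eve to a distribution on the successors. It induces a tree $\mathcal G^\sigma$ of histories, in which the children of a node of Eve are given by the support of $\sigma$. This tree is an MDP for Adam.

**Syntax.** State formulas $\psi$ and path formulas $\varphi$ are given by
$$\psi::=a\mid\neg\psi\mid\psi\wedge\psi\mid\forall\varphi\mid\mathbb P_{=1}\varphi\mid\mathbb P_{>0}\varphi,$$
$$\varphi::=\psi\mid\neg\varphi\mid\varphi\wedge\varphi\mid X\varphi\mid\varphi\,U\varphi.$$
The operators $\exists$, $F$ and $G$ are the usual abbreviations.

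**Semantics.** Path formulas are interpreted as in LTL. At a node $n$ of $\mathcal G^\sigma$:

- $\forall\varphi$ holds if all infinite paths from $n$ satisfy $\varphi$;
- $\mathbb P_{=1}\varphi$ holds if $\varphi$ has probability 1 from $n$ under every strategy of Adam;
- $\mathbb P_{>0}\varphi$ holds if $\varphi$ has positive probability from $n$ under every strategy of Adam.

Negation gives the versions that quantify existentially over Adam's strategies.

**Fragments.** In the CTL fragment, quantifiers are applied only to $X\psi$, to $\psi\,U\psi'$ and to their negations. Removing $\forall$ and $\exists$ from the full logic and from this fragment gives qualitative PCTL\* and qualitative PCTL.

**Synthesis problem.** Given $\mathcal G$ and $\psi$, is there a controller $\sigma$ such that $\psi$ holds at the root of $\mathcal G^\sigma$?

**Theorem 9.** *The synthesis problem is decidable, with the following complexities.*

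| | $[\exists,\forall,\mathbb P_{>0},\mathbb P_{=1}]$ | $[\mathbb P_{>0},\mathbb P_{=1}]$ |
|---|---|---|
| CTL\* | 3-EXPTIME-complete | 3-EXPTIME-complete |
| CTL | EXPTIME-complete | EXPTIME-complete |

*The upper bounds and the 3-EXPTIME lower bound also hold for pure controllers. For a fixed formula and a fixed bound on the out-degree of $\mathcal G$, the problem is in PTIME.*

The proof rests on two lemmas, established in Appendices A and B. For each quantified subformula of $\psi$, fix deterministic parity automata for its path formula and for the negation of that formula. These automata read the truth values of state subformulas. Let $r$ be $|\psi|$ plus their total number of states.

**Lemma 10.** *Synthesis reduces to deciding whether Eve wins a nonzero game from one of a given set of positions. If $\mathcal G$ has out-degree at most $k$, this game has $s\le|\mathcal G|\cdot2^{\mathrm{poly}(k,r)}$ and $m=\mathrm{poly}(r)$. The same holds for pure controllers.*

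**Lemma 11.** *Synthesis for qualitative PCTL\* is 3-EXPTIME-hard, both for randomized and for pure controllers.*

*Proof of Theorem 9.* Lemma 10 and Theorem 8 give the time bound $(|\mathcal G|\cdot2^{\mathrm{poly}(k,r)})^{\mathrm{poly}(r)}$. The number $r$ is doubly exponential in $|\psi|$ in general, by the standard translation of LTL, and linear in the CTL fragment. This gives the upper bounds.

The lower bounds are Lemma 11 and the EXPTIME-hardness of qualitative PCTL synthesis in the absence of Adam [9]. ∎

## Conclusion

Thick witnesses can be combined even against an environment that makes infinitely many decisions. This solves nonzero games, and it determines the complexity of controller synthesis for qualitative PCTL and PCTL\* on stochastic games, with or without the quantifiers of CTL\*.

The proof uses the fact that, in a finite turn-based game, winning with positive probability implies a uniform positive bound. That fact fails in concurrent games, for which we leave the problem open.

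## Appendix

### A From formulas to nonzero games: proof of Lemma 10

**Claims.** Each quantified subformula gives two *claims*, one saying that it is true and one saying that it is false. A claim has a mode, a path formula, and a set of *friendly* nodes, at which choices are made in its favour.

| Claim | Mode | Path formula | Friendly nodes |
|---|---|---|---|
| $\forall\varphi$ | sure | $\varphi$ | none |
| $\neg\forall\varphi$ | sure | $\neg\varphi$ | all |
| $\mathbb P_{=1}\varphi$ | almost-sure | $\varphi$ | none |
| $\neg\mathbb P_{=1}\varphi$ | positive | $\neg\varphi$ | Adam's |
| $\mathbb P_{>0}\varphi$ | positive | $\varphi$ | none |
| $\neg\mathbb P_{>0}\varphi$ | almost-sure | $\neg\varphi$ | Adam's |

Add an accepting sink to the automaton of each claim, and let $U$ be the disjoint union of the state sets. States inherit the mode and the friendly nodes of their claim.

**Guides.** Suppose each node of $\mathcal G^\sigma$ carries a valuation of the state subformulas. A *guide* at a node assigns a child to each state for which that node is friendly.

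A *run* from $(n,u)$ along a path follows the automaton of the claim, with one exception. If the path leaves a friendly node by a child other than the one assigned to the current state, the run goes to the accepting sink.

The pair $(n,u)$ is *valid* if the following holds, according to the mode of $u$.

- Sure: the run accepts on every path.
- Almost-sure: it accepts with probability 1 under every strategy of Adam.
- Positive: it accepts with positive probability under every strategy of Adam.

Suppose the valuations are correct on the state subformulas read by a claim. If its initial state is valid at $n$, then the claim is true at $n$, because following the guides gives the required path or strategy.

The converse needs a good choice of guides. We give priority to the witness of least index, in the manner of the positional strategies and indices of [17].

**Lemma 12.** *If all valuations are correct, the guides can be chosen so that, whenever a claim is true at a node, its initial state is valid there.*

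*Proof.* There is nothing to prove for claims without friendly nodes. Enumerate the pairs $(n_i,c_i)$ where $c_i$ is one of the other claims and is true at $n_i$. For each, fix a witness $w_i$, which is a path in the sure mode and a strategy of Adam otherwise.

Let $Z_i$ be the set of pairs $(n,u)$ reached by the automaton of $c_i$, started at $n_i$, along finite paths consistent with $w_i$. In the positive mode, keep only the pairs from which $w_i$ accepts with positive probability. The *index* of a pair is the least $i$ such that it lies in $Z_i$. For a pair of index $i$, let the guide follow $w_i$. The other choices are arbitrary.

We show that every pair with an index is valid. Let $\gamma$ be the path or strategy that follows the guides from that pair. Any departure from $\gamma$ sends the run to the accepting sink, so it suffices to check the mode for $\gamma$.

*Sure and almost-sure modes.* The index never increases along $\gamma$. On each play it is therefore equal to a constant $j$ from some node $n'$ onwards, and from there the play follows $w_j$. In the sure mode, this play is accepted. In the almost-sure mode, the rejected plays that follow $w_j$ from $n'$ form a null set, and there are countably many pairs $(n',j)$.

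*Positive mode.* We use induction on the index $i$. If $\gamma$ reaches a pair of smaller index with positive probability, the induction hypothesis applies. Otherwise $\gamma$ agrees with $w_i$ as long as the run stays in $Z_i$. Up to a null set, the plays accepted under $w_i$ stay in $Z_i$, and they have positive probability. They have the same probability under $\gamma$. ∎

**The game.** A position is a triple $(v,\mathit{val},R)$, where:

- $v$ is a vertex of $\mathcal G$;
- $\mathit{val}$ is a valuation of the state subformulas, consistent with the propositions at $v$ and with the Boolean connectives;
- $R\subseteq U$ contains the initial state of the claim that $\mathit{val}$ makes about each quantified subformula.

A move at this position consists of a nonempty set of successors of $v$, one position over each of them, and a guide. The set contains all successors unless $v$ belongs to Eve. For pure controllers, it must be a singleton when $v$ belongs to Eve. The move has one exit for each chosen successor, and its kind and probabilities are those of $v$.

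The valuation and the guide determine the next state of each $u\in R$ along each exit. We require this next state to belong to the set $R$ of the target:

- for every exit, if $u$ has sure or almost-sure mode, or if $v$ belongs to Adam;
- for at least one exit, otherwise.

We repeatedly delete positions without moves and the moves leading to them.

Let $Q$ be the set of states of positive mode. The live states at $(v,\mathit{val},R)$ are $R\cap Q$. A live state survives an exit if its next state is live at the target. Thus (N) holds.

Let $S$ be the set of plays along which every run of sure mode, started at any step from a state of the current set $R$, accepts. Define $A$ likewise for the almost-sure mode. Such runs stay in the sets $R$, so $S$ and $A$ are prefix-independent. Their complements have Büchi automata with $\mathrm{poly}(r)$ states, and determinization gives $m=\mathrm{poly}(r)$. Counting positions and moves gives the bound on $s$.

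The admissible initial positions are those over the initial vertex of $\mathcal G$ whose valuation makes $\psi$ true. A strategy of Eve from such a position is a controller $\sigma$, together with a labelling of $\mathcal G^\sigma$ by valuations, sets $R$ and guides that obeys the local rules.

**From a winning strategy to a controller.** The three winning conditions imply that $(n,u)$ is valid whenever $u$ belongs to the set $R$ at $n$. By induction on subformulas, all claims made by the valuations are true. So the valuations are correct, and $\psi$ holds at the root.

**From a controller to a winning strategy.** Suppose $\psi$ holds at the root of $\mathcal G^\sigma$. Use the true valuations and the guides of Lemma 12, and let $R$ be the set of valid states at each node.

Sure and almost-sure validity pass to every child. Positive validity passes to every child of a node of Adam. At any other node it passes to at least one child, since otherwise Adam could combine strategies giving probability 0 at all the children. So the local rules hold, and the labelling uses no deleted position.

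Sure winning follows from validity. So does almost-sure winning, because there are countably many pairs $(n,u)$.

For positive winning, fix a valid pair $(n,u)$ of positive mode and a strategy $\tau$. Let $\tau'$ follow $\tau$ until the run first reaches an invalid pair, and then switch to a strategy that gives acceptance probability 0. By validity of $(n,u)$, the run accepts with positive probability under $\tau'$. Up to a null set, the accepting plays visit only valid pairs. On these plays $\tau$ and $\tau'$ agree, and the trace is infinite and accepting. ∎

### B The lower bound: proof of Lemma 11

We reduce from acceptance by an alternating Turing machine that uses $2^{2^n}$ cells, with $n$ polynomial in the length of the input. This captures 3-EXPTIME [11]. We use the standard encoding by nested counters, as in [20, 22]. The operator $\mathbb P_{>0}$ will compare addresses of exponential length.

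We may assume that all computations halt, and that each configuration has two successors, numbered 0 and 1. A halting configuration is its own successor. Configurations are words over an alphabet $\Gamma$. In successor $b$, each cell is a function $f_b$ of the three neighbouring cells of the previous configuration.

**Encoding.** A *field* is a marker $\dagger$, followed by $n$ index bits and one value bit.

A *block* describes one cell. It consists of a marker $\#$, a triple in $\Gamma^3$ giving the cell and its two neighbours, $2^n$ fields with consecutive indices starting from 0, and an end marker. The value bits spell the address of the cell, least significant bit first.

A configuration is the sequence of its blocks, followed by a mark naming the player who chooses the successor, and a choice letter $b$.

**The game.** The vertices are letters, and Eve writes them freely, with two exceptions.

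- After a mark naming Adam, he writes the choice letter.
- After an end marker, Adam either returns control to Eve or starts a *test*. A test consists of the letter $?$, then $n$ fair random bits, then a sink.

The game has polynomial size. The $n$ random bits of a test select one field in every block. This field is identified by
$$\mathit{sel}=\dagger\wedge\bigwedge_{j=1}^n\big(X^j1\leftrightarrow F(?\wedge X^j1)\big).$$
At the marker $\#$ of a block we use the formulas
$$\mathit{bit}=X\big(\neg\#\ U\ (\mathit{sel}\wedge X^{n+1}1)\big),\qquad
\mathit{carry}=(\dagger\to X^{n+1}1)\ U\ \mathit{sel},\qquad
\mathit{last}=X(\neg\#\ U\ ?).$$
They say, respectively, that the selected bit of the block is 1, that all lower bits are 1, and that the test directly follows the block.

**The specification** is the conjunction of four formulas.

1. *Purity.* We require $\mathbb P_{=1}G(\mathit{eve}\to\bigvee_w\mathbb P_{=1}Xw)$, where $w$ ranges over the vertices. The controller is then pure, so randomness occurs only in a test. Every play has positive probability under some strategy of Adam, and $\mathbb P_{=1}\varphi$ now means that all plays satisfy $\varphi$.

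2. *Format and acceptance.* Every play without a test has the following properties.
   - Fields and blocks are well formed, and indices are consecutive.
   - The triples of consecutive blocks of a configuration overlap correctly, with blanks at both ends.
   - Each configuration starts at the all-zero address and ends at the first all-one address.
   - The marks name the correct player.
   - The first configuration is initial, and an accepting state eventually appears.

   Each property has an LTL formula of polynomial size. The part of a play before a test is also a prefix of a play without tests, so it is well formed too.

3. *Addresses.* On every play with a test, suppose the last two blocks lie in the same configuration. Then $\mathit{bit}$ at the second block equals $\mathit{bit}\oplus\mathit{carry}$ at the first. Adam can test after any block, and every index has positive probability. This formula therefore says that addresses increase by one.

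4. *Transitions.* We require $\mathbb P_{=1}G(\#\to\mathbb P_{>0}\chi)$. At the start of a block $B$, the path formula $\chi$ says the following, where $b$ is the next choice letter.

   > If the last block $B'$ before a test lies in the next configuration, and its cell differs from $f_b$ applied to the triple of $B$, then $\mathit{bit}$ has different values at $B$ and $B'$.

   The block $B'$ is located using $\mathit{last}$ and the choice letters, so $\chi$ has polynomial size.

**Correctness.** Consider formula 4 at a block $B$, and fix a pure strategy of Adam. If it never tests, or tests at a block where the premise fails, then $\chi$ has probability 1. Otherwise it tests at one block $B'$ whose cell differs from the value computed from $B$. In that case $\chi$ has positive probability exactly when the addresses of $B$ and $B'$ differ.

Thus formula 4 says that each cell is correctly computed from the block with the same address in the previous configuration. A controller satisfies the specification exactly when it is pure and writes an accepting computation for every sequence of Adam's choice letters. Such a controller exists iff the machine accepts. ∎
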